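\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\SL}{\mathrm{SL}(2,3)}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cthree}{\overrightarrow{C_3}}
\newcommand{\cfour}{\overrightarrow{C_4}}

\title{A Short Classification of the Finite Vertex-colored\\
Ultrahomogeneous Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph with colored vertices is ultrahomogeneous if each color-preserving isomorphism between two of its induced subgraphs is the restriction of an automorphism. Heinrich, Kaja, and Schweitzer determined the finite graphs with this property. We give a short proof of their theorem which uses no earlier classification. Its core is a comparison of the numbers of distinct rows and distinct columns in the adjacency matrix between two color classes. The same comparison, applied to the neighborhoods of a vertex, yields Lachlan's list of the monochromatic graphs.
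\end{abstract}

\section{Introduction}

A finite structure is \emph{ultrahomogeneous} if all isomorphisms between its induced substructures are restrictions of automorphisms. This requirement is so strong that one can often list the structures which meet it; see~\cite{Macpherson} for a survey. For finite undirected graphs the list is due to Gardiner~\cite{Gardiner} and to Gol'fand and Klin~\cite{GolfandKlin}, and for finite digraphs it is due to Lachlan~\cite{Lachlan}. Gray, Macpherson, Praeger, and Royle~\cite{GMPR} extended Lachlan's work to set-homogeneous digraphs.

Once vertices carry colors, one also has to understand how the color classes interact. Heinrich, Schneider, and Schweitzer~\cite{HSS} did so for finite undirected graphs, and Heinrich, Kaja, and Schweitzer~\cite{HKS} for finite oriented graphs. The proof in~\cite{HKS} develops two extension theorems and a theory of blow-ups for edge-colored complete digraphs. It then examines the ultrahomogeneous systems of partitions of each graph on Lachlan's list, and its last step appeals to the undirected classification~\cite{HSS}.

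\paragraph*{Results.}
We give a direct proof of the classification in~\cite{HKS}, together with its converse (Theorem~\ref{thm:main}). Up to renaming the three possible relations between two color classes, the finite ultrahomogeneous oriented graphs are the disjoint unions, with disjoint sets of colors, of graphs of three kinds:
\begin{enumerate}
\item an exceptional graph $H_0$ on eight vertices,
\item graphs in which every color class consists of $n$ blocks, and the blocks of any two classes are joined by a matching,
\item graphs in which every color class consists of three cyclically arranged blocks, and the blocks of any two classes are joined by a directed $6$-cycle.
\end{enumerate}
We need neither the machinery of~\cite{HKS} nor the classifications in~\cite{HSS} and~\cite{Lachlan}. Lachlan's list of oriented graphs is reproved in Section~\ref{sec:one}, which a reader who accepts it may skip. Section~\ref{sec:all} translates our statement into the notation of~\cite{HKS} and records one small adjustment that the formal statement there requires.

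\paragraph*{Techniques.}
We cut each color class into blocks, called fibers. If two classes are joined non-trivially, then the automorphism group acts in the same way on their two sets of fibers (Theorem~\ref{thm:link}). To see this, we take the adjacency matrix between the classes and arrange that it has no more distinct rows than distinct columns. A count forces the two numbers to be equal, so what we learn about one class holds for the other as well. Since isomorphism of group actions is transitive, the passage to many colors is then immediate. Since fixing a vertex turns a monochromatic graph into a smaller one with at most three colors, the same theorem drives an induction for the monochromatic case.

Our fibers are the blocks of the blow-ups in~\cite{HKS}. The idea of counting the images of a neighborhood partition also comes from that paper, where the count is compared with the size of the larger class. Induction through the neighborhoods of a vertex is the classical approach to finite ultrahomogeneous graphs; see~\cite{Gardiner} and the sketch in~\cite[Section~2]{Cameron}. The description of $H_0$ by determinants is also not new.

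\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. The \emph{level sets} of a function are the non-empty preimages of its values.

\paragraph*{Graphs.}
A \emph{graph} is always a finite non-empty vertex-colored oriented graph, so there are no loops and no pairs of opposite arcs. Isomorphisms preserve colors, and a \emph{partial isomorphism} is an isomorphism between two induced subgraphs. We encode the arcs by a function with values in the field $\F$:
\[
t(u,v)=1 \text{ if } u\to v,\qquad t(u,v)=-1 \text{ if } v\to u,\qquad t(u,v)=0 \text{ otherwise.}
\]
Two distinct color classes $R$ and $B$ are \emph{linked} if $t$ is not constant on $R\times B$. For the graph $G$ under consideration we put $\Gamma=\Aut(G)$, and $\Gamma_v$ is the stabilizer of a vertex $v$.

\begin{lemma}\label{lem:basic}
Let $G$ be ultrahomogeneous.
\begin{enumerate}
\item[(a)] For each color class $R$, the graph $G[R]$ is ultrahomogeneous, and $\Gamma$ induces on $R$ the transitive group $\Aut(G[R])$.
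\item[(b)] For distinct color classes $R$ and $B$, the orbits of $\Gamma$ on $R\times B$ are the level sets of $t$. For $b\in B$, the orbits of $\Gamma_b$ on $R$ are the level sets of $t(b,\cdot)$. In particular, there are at most three of them, and there is only one exactly if $R$ and $B$ are not linked.
\item[(c)] Deleting a vertex $v$ and refining the coloring by $t(v,\cdot)$ leaves an ultrahomogeneous graph, provided that a vertex remains.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extend the partial isomorphisms inside $R$ to $G$. For (b), extend the partial isomorphisms $(r,b)\mapsto(r',b')$. For (c), add $v\mapsto v$ to a partial isomorphism of the new graph and extend it to $G$.
\end{proof}

\paragraph*{Fibered graphs.}
Let $E_n$ be the edgeless graph and $\overrightarrow{C_n}$ the directed cycle on $n$ vertices. The \emph{wreath product} $D\cdot D'$ arises by substituting a copy of $D'$ for each vertex of $D$; an arc of $D$ becomes all arcs from one copy to the other. We call the monochromatic graphs in Table~\ref{tab:fibered} \emph{fibered}, and likewise the color classes inducing them. In each of them the value $t(u,v)$ tells whether two distinct vertices $u$ and $v$ share a fiber. Hence automorphisms permute the fibers. The permutation group induced on the fibers is the \emph{top group}.

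A \emph{numbering} of a fibered class is a map $f$ onto $[n]$ (for top group $\Sym(n)$) or onto $\F$ (for top group $\Z_3$) whose level sets are the fibers. Under every numbering $\Z_3$ becomes the group of translations of $\F$.

\begin{table}[ht]
\centering
\caption{The fibered graphs.}\label{tab:fibered}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
graph & fibers & out-degree & top group\\ \hline
$E_n$, $n\geq 1$ & the $n$ vertices & $0$ & $\Sym(n)$\\
$E_n\cdot\cthree$, $n\geq 2$ & the $n$ triangles & $1$ & $\Sym(n)$\\
$\cfour$ & the two non-adjacent pairs & $1$ & $\Sym(2)$\\
$\cthree\cdot E_m$, $m\geq 1$ & the three copies of $E_m$ & $m$ & $\Z_3$\\ \hline
\end{tabular}
\end{table}

\paragraph*{The exceptional graph.}
The monochromatic graph $H_0$ has the eight non-zero vectors of $\F^2$ as vertices, with $t(x,y)=\det(x,y)$.

\section{Constructions of ultrahomogeneous graphs}

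To \emph{retype} a graph, choose distinct color classes $R$ and $B$ and a permutation $\sigma$ of $\F$, and redraw the arcs between these classes so that $t(r,b)$ becomes $\sigma(t(r,b))$ for all $r\in R$ and $b\in B$. This does not change the partial isomorphisms, so it preserves ultrahomogeneity.

\begin{definition}\label{def:standard}
A graph is \emph{standard} if it has one of the following forms.
\begin{enumerate}
\item It is $H_0$.
\item Its color classes $R_1,\dots,R_s$ are fibered with the same top group $\Sym(n)$, and $f$ is a numbering on each of them. For $u\in R_i$ and $v\in R_j$ with $i<j$ we have $t(u,v)=1$ if $f(u)=f(v)$, and $t(u,v)=0$ otherwise.
\item Its color classes are fibered with top group $\Z_3$, and $f$ is a numbering on each of them. For $u$ and $v$ in distinct classes we have $t(u,v)=f(u)-f(v)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:standard}
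Standard graphs are ultrahomogeneous, and $\Aut(H_0)=\SL$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a partial isomorphism with domain $U$.

The group $\SL$ acts on $H_0$, transitively on vertices and on arcs. If $U$ contains an arc, choose $g\in\SL$ agreeing with $\varphi$ on this arc. A vector is determined by its determinants with a basis, so $g$ extends $\varphi$. Otherwise $U\subseteq\{x,-x\}$ for some $x$. As $-x$ is the only non-neighbor of $x$, vertex-transitivity provides an extension in $\SL$.

In the second form, the colors of $u$ and $v$ and the value $t(u,v)$ determine whether $f(u)=f(v)$. In the third form they determine $f(u)-f(v)$. In both cases some $\pi$ in the top group therefore satisfies $f\circ\varphi=\pi\circ f$ on $U$. The arcs between the classes are defined through $f$ in a way that is invariant under $\pi$. So it suffices to extend $\varphi|_{U\cap R}$, for each class $R$, to an automorphism of $G[R]$ inducing $\pi$.

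If $G[R]\not\cong\cfour$, extend $\varphi$ on each fiber $i$ separately to an isomorphism onto the fiber $\pi(i)$. This is possible since fibers are edgeless graphs or directed triangles, and it preserves the arcs between the fibers. If $G[R]\cong\cfour$ and $u\in U\cap R$, take the rotation sending $u$ to $\varphi(u)$. It extends $\varphi|_{U\cap R}$ since $t(u,\cdot)$ is injective on $R\setminus\{u\}$, and it induces $\pi$ since there are only two fibers. If $U\cap R=\emptyset$, take any rotation inducing $\pi$.
\end{proof}

\section{Links between two color classes}\label{sec:two}

In this section $G$ is an ultrahomogeneous graph.

\paragraph*{Outline of the argument.}
We first show that $H_0$ takes part in no link. All fibered classes are then handled by one counting lemma, which we apply once inside the fibers and once to the set of fibers.

\begin{lemma}\label{lem:h0}
A color class $R$ inducing $H_0$ is linked to no other class.
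\end{lemma}
\begin{proof}
Let $b\notin R$, and let $K\leq\SL$ be the group induced by $\Gamma_b$ on $R$. It has at most three orbits. Since $|\SL|=24$ and $8$ is not a sum of at most three numbers from $\{1,3\}$, the order of $K$ is even. So $K$ contains $-1$, the only involution of $\SL$.

Two of the four pairs $\{x,-x\}$ now lie in one orbit, say $\pm x$ and $\pm y$ with $x\to y$. The remaining vertices are $\pm(x+y)$ and $\pm(x-y)$. The maps
\[
(x,y)\mapsto(y,-x)\qquad\text{and}\qquad(x,x+y)\mapsto(-y,x+y)
\]
take arcs to arcs and preserve $t(b,\cdot)$, so they extend to elements of $K$. By linearity the first sends $x+y$ to $y-x$, and the second sends $y$ to $x+2y=x-y$. Thus $K$ is transitive.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Pi$ be $\Sym(q)$ acting on $q$ points, or $\Z_3$ acting on $q=3$ points. A non-constant function $p$ on the points has at least $q$ images under $\Pi$. If it has exactly $q$, then its stabilizer is the stabilizer of a point.
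\end{lemma}
\begin{proof}
In $\Z_3$ the stabilizer of $p$ is trivial. In $\Sym(q)$ it is contained in the stabilizer of a level set $L$. The latter has index $\binom{q}{|L|}\geq q$, with equality only if $L$ or its complement is a single point.
\end{proof}

\begin{theorem}[Link theorem]\label{thm:link}
Let $R$ and $B$ be linked fibered classes. Then $t$ is constant on the product of any fiber of $R$ with any fiber of $B$, and there is a $\Gamma$-equivariant bijection between the fibers of $R$ and the fibers of $B$.
\end{theorem}
\begin{proof}
Let the matrix $(t(b,r))_{b\in B,\,r\in R}$ have $\rho$ distinct rows and $\kappa$ distinct columns. Exchanging $R$ and $B$ exchanges these numbers, so we may assume $\rho\leq\kappa$. Fix $b\in B$, and view its row $p=t(b,\cdot)$ as a function on $R$. By Lemma~\ref{lem:basic}, $p$ is not constant, its level sets are the orbits of $\Gamma_b$, and the rows are exactly the images of $p$ under $\Aut(G[R])$. Let $R$ have $q$ fibers of size $m$.

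\medskip\noindent
\textbf{Claim:} $p$ is constant on every fiber of $R$.

\medskip\noindent
\textit{Proof of the claim.}
This is clear for $m=1$. If $G[R]\cong\cfour$, then $\Gamma_b$ induces a group of rotations with two or three orbits. This is the group of order two, whose orbits are the fibers. There remain $E_q\cdot\cthree$ with $q\geq2$ and $\cthree\cdot E_m$ with $m\geq2$.

Suppose that $p$ is constant on a fiber $F$ but not on a fiber $F'$. No element of $\Gamma_b$ maps $F$ to $F'$, so $p$ omits on $F'$ the value it takes on $F$. In $E_q\cdot\cthree$, two vertices of the triangle $F'$ then have the same value. Hence $\Gamma_b$ rotates $F'$, and $p$ is constant on $F'$ after all. In $\cthree\cdot E_m$, the group $\Gamma_b$ is intransitive on the three fibers and so fixes each of them. As $F'$ splits, $\Gamma_b$ has at least four orbits on $R$. Both outcomes are contradictions.

So if the claim fails, then $p$ is non-constant on all $q$ fibers. Automorphisms of the individual fibers combine freely to automorphisms of $G[R]$. Applying Lemma~\ref{lem:count} in each fiber gives
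\[
\rho\geq m^q>mq=|R|\geq\kappa,
\]
contrary to our assumption. This proves the claim.

\medskip
By the claim, vertices in the same fiber of $R$ have the same column, so $\kappa\leq q$. Lemma~\ref{lem:count} for the top group gives $q\leq\rho$. Hence $\rho=\kappa=q$, and the stabilizer of $p$ in $\Gamma$ is the stabilizer of a fiber of $R$. This yields an equivariant bijection between the distinct rows and the fibers of $R$.

Since $\rho=\kappa$, the argument also applies with $R$ and $B$ exchanged. Thus $B$ has $q$ fibers too, and vertices in the same fiber of $B$ have the same row. Sending each fiber of $B$ to its row is an equivariant surjection between two sets of size $q$, and hence a bijection.
\end{proof}

Numberings of several classes are \emph{compatible} if each $\gamma\in\Gamma$ induces the same permutation of the numbers in all of these classes.

\begin{corollary}\label{cor:link}
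Let $R$ and $B$ be linked classes, each of which is fibered or induces $H_0$. Then both are fibered, they have the same top group $\Pi$, and they have compatible numberings. For all compatible numberings $f$ the following holds.
\begin{enumerate}
\item[(a)] If $\Pi=\Sym(n)$, then $n\geq2$, and $t$ has two level sets on $R\times B$, given by $f(r)=f(b)$ and by $f(r)\neq f(b)$.
\item[(b)] If $\Pi=\Z_3$, then $t$ has three level sets on $R\times B$, namely those of $f(r)-f(b)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:h0} and Theorem~\ref{thm:link}. The level sets of $t$ on $R\times B$ are orbits of $\Gamma$, and they are unions of products of fibers. Hence they are the preimages of the orbits of $\Pi$ on pairs of numbers.
\end{proof}

\section{The ultrahomogeneous graphs with one vertex color}\label{sec:one}

\begin{theorem}[Lachlan~\cite{Lachlan}]\label{thm:one}
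A monochromatic ultrahomogeneous graph $G$ is fibered or isomorphic to $H_0$.
\end{theorem}
\begin{proof}
We use induction on the size of the vertex set $V$. Fix $v\in V$, and let $P$, $M$, and $Z$ be the sets of its out-neighbors, its in-neighbors, and its non-neighbors other than $v$. By vertex-transitivity all in-degrees and out-degrees have the same value $k$.

If $k=0$, then $G$ is edgeless. If $k=1$, then $G$ is a disjoint union of directed cycles of equal length. If these are triangles, then $G$ is fibered. Otherwise the vertex two steps after $v$ lies in $Z$ and is fixed by $\Gamma_v$. Since $\Gamma_v$ is transitive on $Z$, we get $|Z|=1$ and $G\cong\cfour$.

Let $k\geq2$. By Lemma~\ref{lem:basic} and induction, Corollary~\ref{cor:link} applies to the graph $G-v$ with color classes $P$, $M$, and (if non-empty) $Z$. Let $\lambda$ be the out-degree of $G[P]$. Count the \emph{transitive triangles}, that is, the triples with $a\to b\to c$ and $a\to c$. Each vertex has the role of $a$ in $k\lambda$ of them, and hence also the role of $b$. So there are $k\lambda$ arcs from $M$ to $P$. As $\Gamma_v$ is transitive on $M$,
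\begin{equation}\label{eq:lambda}
\text{each vertex of $M$ has exactly $\lambda$ out-neighbors in $P$.}
\end{equation}

\medskip\noindent
(\textit{Case 1: $\lambda=0$.})
There are no transitive triangles, so all in- and out-neighborhoods are independent sets. Two vertices of $M$ are non-adjacent and have the common out-neighbor $v$. By ultrahomogeneity any two non-adjacent vertices have a common out-neighbor. In particular, each $z\in Z$ has an out-neighbor in $P$.

Suppose first that $a\to b\to c$ always implies $c\to a$. Then all arcs from $P$ to $M$ are present, and consequently so are all arcs from $M$ to $Z\cup\{v\}$. Thus $Z\cup\{v\}$ is the out-neighborhood of each vertex of $M$, and so it is an independent set of size $k$. The $k$ out-neighbors of its vertices can only lie in $P$. Therefore $G\cong\cthree\cdot E_k$.

Otherwise some path $a\to b\to c$ has non-adjacent ends. Then $Z\neq\emptyset$, and by ultrahomogeneity such a path leads from $v$ to each $z\in Z$. So $z$ has an in-neighbor as well as an out-neighbor in $P$, and $Z$ is linked to $P$, which induces $E_k$. By Corollary~\ref{cor:link}, $Z$ has top group $\Sym(k)$, and $t(z,\cdot)$ takes only two values on $P$. Hence $z$ is adjacent to all of $P$. The same argument with all arcs reversed shows that $z$ is adjacent to all of $M$. This accounts for all $2k$ neighbors of $z$, so $Z$ is independent and therefore induces $E_k$. Since $v$ was arbitrary, being equal or non-adjacent is an equivalence relation with classes of size $k+1$. But $k+1$ does not divide $|V|=3k+1$, a contradiction.

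\medskip\noindent
(\textit{Case 2: $\lambda>0$.})
Since $\lambda<k$, the classes $M$ and $P$ are linked by~\eqref{eq:lambda}. So both are fibered, and the out-neighbors in~\eqref{eq:lambda} form a union of fibers. The out-degree $\lambda$ of $G[P]$ is thus a positive multiple of its fiber size. In Table~\ref{tab:fibered} this leaves only $G[P]\cong\cthree\cdot E_\lambda$. Hence $k=3\lambda$, and $G[M]\cong\cthree\cdot E_\lambda$ because $M$ has the same size and top group.

By Corollary~\ref{cor:link}(b), a vertex $x\in P$ has $\lambda$ out-neighbors and $\lambda$ in-neighbors in $M$, just as it has in $P$. It also has the in-neighbor $v$. This leaves $\lambda$ out-neighbors and $\lambda-1$ in-neighbors in $Z$. If $Z$ were linked to $P$, both numbers would equal the fiber size of $Z$. So all arcs from $P$ to $Z$ are present, which forces $\lambda=1$ and $Z=\{z\}$. The three out-neighbors of $z$ must form $M$.

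Now each vertex has exactly one non-neighbor, and each out-neighborhood is a directed triangle. Write $P=\{x_i: i\in\F\}$ with $x_i\to x_{i+1}$, and let $y_i\in M$ be the non-neighbor of $x_i$. The out-neighbor of $x_i$ in $M$ is adjacent to $x_i$ and to $x_{i+1}$, so it is $y_{i-1}$. The remaining arcs between $P$ and $M$ are then $y_i\to x_{i-1}$. The out-neighbor of $y_i$ in $M$ is adjacent to $x_{i-1}$, so it is $y_{i+1}$. All arcs are now determined, and
\[
v\mapsto(1,0),\qquad z\mapsto(-1,0),\qquad x_i\mapsto(-i,1),\qquad y_i\mapsto(i,-1)
\]
is an isomorphism onto $H_0$.
\end{proof}

\section{The ultrahomogeneous graphs with any number of colors}\label{sec:all}

\begin{theorem}\label{thm:main}
A finite vertex-colored oriented graph is ultrahomogeneous if and only if a sequence of retypings turns it into a disjoint union of standard graphs with pairwise disjoint sets of colors.
\end{theorem}
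\begin{proof}
($\Leftarrow$) A partial isomorphism of such a union can be extended in each standard graph separately by Lemma~\ref{lem:standard}, and retyping preserves ultrahomogeneity.

\medskip
($\Rightarrow$) By Theorem~\ref{thm:one} each color class is fibered or induces $H_0$. Group the classes into the connected components of the relation of being linked. On two classes from different components $t$ is constant, and we retype it to $0$. A component with only one class is standard.

In a larger component, Corollary~\ref{cor:link} shows that all classes are fibered with the same non-trivial top group. Transporting one numbering along a spanning tree of links gives compatible numberings $f$ of all these classes. Let $R$ and $B$ be any two of them. No automorphism maps a pair $(r,b)$ with $f(r)=f(b)$ to a pair with different numbers, so $R$ and $B$ are linked by Lemma~\ref{lem:basic}(b). By Corollary~\ref{cor:link}, $t$ has the same level sets on $R\times B$ as the function prescribed in Definition~\ref{def:standard}. One retyping for each pair of classes makes the component standard.
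\end{proof}

\paragraph*{The formulation of Heinrich, Kaja, and Schweitzer.}
In~\cite[Theorem~6.2]{HKS} the standard graphs are described as blow-ups. A blow-up replaces a color class by a graph with a block system, and attaches each block to the other classes in the way one of the old vertices was attached. Taking the fibers as blocks and $f$ as the assignment, our second and third forms are the graphs denoted there by
\begin{gather*}
E_n^{R_1}\rightrightarrows\dots\rightrightarrows E_n^{R_s}\uparrow\{E_n\cdot\cthree\},\qquad
E_2^{R_1}\rightrightarrows\dots\rightrightarrows E_2^{R_s}\uparrow\{E_2\cdot\cthree,\cfour\},\\
\cthree^{R_1}\rightleftarrows\dots\rightleftarrows\cthree^{R_s}\uparrow\{\cthree\cdot E_m: m\geq1\}.
\end{gather*}

Retyping is an instance of the equivalence used there. In~\cite{HKS} an ordered pair of vertices has edge color $1$ if it is an arc and $0$ otherwise, so between two classes only the color pairs $(1,0)$, $(0,1)$, and $(0,0)$ occur. One may rename edge colors. One may also replace $(c,d)$ or $(d,c)$ by $(c,c)$ between two classes, or undo this (bichromatic symmetrization and its inverse). With a new color $e$ each time, apply in turn
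\begin{gather*}
(1,0)\to(1,1)\to(1,e)\to(e,e),\qquad (0,1)\to(1,1)\to(1,e)\to(e,e),\\
(0,0)\to(0,e)\to(e,e).
\end{gather*}
No step merges two color pairs. Afterwards each of the three relations has a color of its own, and a retyping merely renames these colors. The last chain also converts our disjoint union into the color disjoint union of~\cite{HKS}. Hence Theorem~\ref{thm:main} contains~\cite[Theorem~6.2]{HKS}, and its case of two colors is~\cite[Theorem~5.9]{HKS}, with the following proviso.

\begin{remark}
The third family is printed in~\cite{HKS} with $m>1$, but $m=1$ has to be admitted, because a blow-up may reverse the cyclic order of a triangle. Indeed, consider the third form with two triangles. Their numberings either run in the same direction relative to the arcs or in opposite directions. Both graphs are ultrahomogeneous. Only the first has a non-trivial automorphism $\gamma$ for which all pairs $(v,\gamma(v))$ have the same edge color. This property survives renaming colors, and it survives symmetrizations that merge no color pairs. So the two graphs are inequivalent. The informal description in the introduction of~\cite{HKS} covers both.
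\end{remark}

\section{Further research}

The link theorem compares two finite cardinalities, so it says nothing about countably infinite graphs, for which the monochromatic case is due to Cherlin~\cite{Cherlin}. A closer target is the class of finite vertex-colored digraphs in which opposite arcs are allowed. A vertex can then split a color class into four parts, and Lachlan's list is longer. It would be interesting to know whether comparing rows with columns still gives a short description of the links in that setting.

\end{document}
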